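# Local well-posedness of the compressible Navier–Stokes equations with vacuum by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Li, Liu and Zhang proved that the isentropic compressible Navier–Stokes equations in $\mathbb R^3$ have a unique local strong solution when the initial density may vanish and no compatibility condition is imposed. We give a short, self-contained proof of their theorem at full strength. In Lagrangian coordinates the density becomes a time-independent weight. One energy identity then solves the linear problem, and elementary product estimates make the nonlinear problem a contraction. Existence, uniqueness and the lifespan bound all follow from this contraction.

## 1. Introduction

We study the Cauchy problem in $\mathbb R^3$

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\mathcal Lu-\nabla P,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0). \tag{1.1}
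$$

Here $\rho\ge0$, $P=a\rho^\gamma$, $\dot f=f_t+u\cdot\nabla f$ and $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$. The constants satisfy $a>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$.

Fix $q\in(3,6)$, write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, and set

$$
\begin{aligned}
V&=D^1_0=\{w\in L^6:\nabla w\in L^2\}, & \|w\|_V&=\|\nabla w\|_2,\\
W&=H^1\cap W^{1,q}, & \|f\|_W&=\|f\|_2+\|\nabla f\|_2+\|\nabla f\|_q .
\end{aligned}
$$

We abbreviate $L^r(0,T;Y)$ to $L^rY$.

**Theorem** (Gong–Li–Liu–Zhang [6]). *Let $\rho_\infty\ge0$, $\rho_0\ge0$, $\rho_0-\rho_\infty\in W$, $u_0\in V$ and $\rho_0u_0\in L^2$. Suppose that*

$$
\|\rho_0\|_\infty+\|\rho_0-\rho_\infty\|_W+\|\nabla u_0\|_2\le M .
$$

*Then there is $T>0$, depending only on $\mu,\lambda,a,\gamma,q,M$, such that (1.1) has a unique solution on $(0,T)\times\mathbb R^3$ satisfying*

$$
\rho-\rho_\infty\in C([0,T];L^2)\cap L^\infty W,\qquad \rho_t\in L^\infty L^2, \tag{R1}
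$$

$$
u\in L^\infty V,\qquad \nabla^2u\in L^2L^2,\qquad \sqrt t\,\nabla^2u\in L^\infty L^2\cap L^2L^q, \tag{R2}
$$

$$
\sqrt\rho\,u_t\in L^2L^2,\qquad \sqrt t\,u_t\in L^2V, \tag{R3}
$$

$$
\rho u\in C([0,T];L^2). \tag{R4}
$$

The far-field condition $u\to0$ is contained in (R2), since functions in $W^{1,6}$ vanish at infinity.

### Previous results

Local strong solutions with vacuum were constructed by Salvi–Straškraba [13], Choe–Kim [2] and Cho–Choe–Kim [1]. These works assume $\nabla^2u_0\in L^2$ and the compatibility condition $\mathcal Lu_0-\nabla P(\rho_0)\in\sqrt{\rho_0}\,L^2$. Li [9] removed the analogous condition for incompressible flow.

For (1.1) the condition was removed independently in [6] and by Huang [8]. Huang also treats bounded domains and $C^1$ pressure laws, and obtains further weighted bounds. In $\mathbb R^3$ with $\rho_\infty=0$ he assumes in addition that $\rho_0\in L^{3/2}$. Li–Zheng [10] treat heat-conducting flow.

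The proofs in [6, 8] are the simplest we know of. Both start from a nonlinear existence theorem for better data, derive uniform nonlinear a priori estimates, and pass to the limit by compactness. Uniqueness requires a separate argument.

### What is new

Our contribution is a proof that removes each of these steps.

| In [6] | Here |
|---|---|
| The nonlinear existence theory with compatibility condition | Linear ordinary differential equations |
| Nonlinear energy estimates for $\nabla u$ and for $u_t$ | One linear identity, (3.4) |
| Transport estimates for $\rho$, $P$ and their gradients | The formula $\rho\circ X=\rho_0/J$ |
| A lifespan bootstrap and an Aubin–Lions limit | Banach's fixed point theorem |
| Uniqueness by a special Gronwall lemma, with separate cases $\rho_\infty=0$ and $\rho_\infty>0$ | The same contraction, with no cases |

The cost is a change of variables, which we justify in Section 5. Only textbook results are quoted. The contraction holds in the full norm of the solution space, so it also shows that the Lagrangian velocity depends on $u_0\in V$ in a Lipschitz way.

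Several ingredients are borrowed. Lagrangian coordinates for these equations go back to Nash [12]. Danchin–Mucha [4] and Danchin [3] used them to obtain contractions away from vacuum. Liao–Zodji [11, Appendix B] give a Lagrangian construction in a different regularity class, with linear estimates independent of the lower bound of the density. In the presence of vacuum, [5, 10] use these coordinates for uniqueness. Time weights go back to Hoff [7], and the interpolation in Lemma 1 is the one used in [6, 8, 10].

## 2. Set-up

We assume $T\le1$. Through Section 4, constants $C$ depend only on $\mu,\lambda,a,\gamma,q,M$, and never on $T$. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $(\nabla w)_{ij}=\partial_jw_i$.

For a matrix $Q$ let $SQ=\mu Q+(\mu+\lambda)(\operatorname{tr}Q)I$, so that $\mathcal Lw=\operatorname{div}S\nabla w$. The map $S$ is symmetric. Since $\mu+\lambda>0$, we have $(S\nabla w,\nabla w)\ge\mu\|\nabla w\|_2^2$.

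### Standard inequalities

By Sobolev's inequality, $\|w\|_6\le C\|w\|_V$. Since $q>3$, the space $W$ embeds in the bounded Hölder continuous functions, and $\|fg\|_W\le C\|f\|_W\|g\|_W$. For $w\in V$, the Gagliardo–Nirenberg inequality gives

$$
\|w\|_\infty\le C\|w\|_6^{1/3}\|\nabla w\|_4^{2/3}\le C\|\nabla w\|_{H^1}. \tag{2.1}
$$

If $w\in V$ and $\mathcal Lw\in L^2\cap L^q$, then

$$
\|\nabla^2w\|_r\le C\|\mathcal Lw\|_r\qquad(r=2,q). \tag{2.2}
$$

This is Mikhlin's theorem for the multipliers $\xi_j\xi_k\big(\mu|\xi|^2I+(\mu+\lambda)\xi\otimes\xi\big)^{-1}$, which are smooth away from $0$ and homogeneous of degree $0$.

Put

$$
\alpha=\frac34-\frac3{2q},\qquad \delta=\frac12-\alpha=\frac{6-q}{4q}>0 .
$$

**Lemma 1.** *Let $w,z\in V$ and $F\in W$. Let $\sigma\ge0$ be bounded, with $\sqrt\sigma z\in L^2$. If $\mathcal Lw=\sigma z+\operatorname{div}F$, then for $0<t\le1$*

$$
t^\alpha\|\nabla w\|_W\le C\big(\|w\|_V+\|\sqrt\sigma z\|_2+\sqrt t\,\|z\|_V+t^\alpha\|F\|_W\big),
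$$

*where $C$ also depends on an upper bound for $\sigma$.*

*Proof.* Since $\frac1q=\frac{1-2\alpha}2+\frac{2\alpha}6$, Hölder's inequality gives

$$
t^\alpha\|\sigma z\|_q\le\|\sigma z\|_2^{1-2\alpha}\big(\sqrt t\,\|\sigma z\|_6\big)^{2\alpha}\le C\big(\|\sqrt\sigma z\|_2+\sqrt t\,\|z\|_V\big).
$$

Now apply (2.2). ∎

### The Lagrangian equation

For a vector field $v(t,y)$ set

$$
X(t,y)=y+\int_0^tv(s,y)\,ds,\qquad G=\nabla X-I=\int_0^t\nabla v\,ds,\qquad J=\det(I+G). \tag{2.3}
$$

Let $P_0=a\rho_0^\gamma$ and $p_0=P_0-a\rho_\infty^\gamma$. Then $\|p_0\|_W\le C$, because $\rho_\infty\le\|\rho_0\|_\infty\le M$ and $s\mapsto s^\gamma$ is $C^1$ on $[0,M]$.

We show in Section 5 that the substitution $u\circ X=v$, $\rho\circ X=\rho_0/J$ turns (1.1) into

$$
\rho_0v_t=\operatorname{div}\big(S\nabla v-p_0I+N(v)\big),\qquad N(v)=B(G)\nabla v+P_0\,b(G), \tag{2.4}
$$

where

$$
B(G)Q=S\big(Q(I+G)^{-1}\big)\operatorname{cof}(I+G)-SQ,\qquad b(G)=I-J^{-\gamma}\operatorname{cof}(I+G),
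$$

and $\operatorname{cof}(I+G)=J(I+G)^{-\top}$. To solve (2.4) we need only one fact about $B$ and $b$: they are analytic near $G=0$ and vanish at $G=0$.

We use a Banach space $E$ of velocities and a Banach space $Z$ of stresses, with norms

$$
\begin{aligned}
\|v\|_E&=\|v\|_{L^\infty V}+\|\sqrt t\,v_t\|_{L^2V}+\|t^\alpha\nabla v\|_{L^2W},\\
\|F\|_Z&=\|t^{-1/2}F\|_{L^2L^2}+\|\sqrt t\,F_t\|_{L^2L^2}+\|t^\alpha F\|_{L^2W}.
\end{aligned}
$$

Note that $E\subset C((0,T];V)$.

## 3. The linear problem

**Proposition 2.** *For all $u_0\in V$, $p\in W$ and $F\in Z$ there is exactly one $v\in E$ such that*

$$
\rho_0v_t=\operatorname{div}(S\nabla v-pI+F),\qquad \sqrt{\rho_0}\,v_t\in L^2L^2,\qquad \lim_{t\downarrow0}\rho_0v(t)=\rho_0u_0\ \text{ in }\mathcal D'. \tag{3.1}
$$

*With $K=\|u_0\|_V+\|p\|_W+\|F\|_Z$, it satisfies*

$$
\|v\|_E+\|\sqrt{\rho_0}\,v_t\|_{L^2L^2}+\|\sqrt{t\rho_0}\,v_t\|_{L^\infty L^2}\le CK. \tag{3.2}
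$$

*Proof. Approximation.* Let $V_n\subset C_c^\infty$ be increasing finite-dimensional spaces of vector fields whose union is dense in $H^1$. Put $\rho_n=\rho_0+1/n$. Define $v^n(t)\in u_0+V_n$ by $v^n(0)=u_0$ and

$$
(\rho_nv^n_t,\phi)+(S\nabla v^n-pI+F,\nabla\phi)=0\qquad(\phi\in V_n). \tag{3.3}
$$

This is a linear ODE with constant coefficients and a positive definite mass matrix. Its forcing lies in $L^2(0,T)$ and in $H^1(\tau,T)$ for each $\tau>0$. Hence so does the $V_n$-valued function $z=v^n_t$.

*The energy identity.* Multiply (3.3) by $t$, differentiate in $t$, and then take $\phi=2z(t)$. Since $\rho_n$ and $p$ do not depend on time, we get

$$
\begin{aligned}
&\frac d{dt}\Big[t\|\sqrt{\rho_n}z\|_2^2+(S\nabla v^n,\nabla v^n)-2(p,\operatorname{div}v^n)\Big]\\
&\qquad+\|\sqrt{\rho_n}z\|_2^2+2t(S\nabla z,\nabla z)=-2(F+tF_t,\nabla z).
\end{aligned} \tag{3.4}
$$

The right side is at most $\mu t\|\nabla z\|_2^2+\mu^{-1}\|t^{-1/2}F+\sqrt t\,F_t\|_2^2$. Also $2|(p,\operatorname{div}v^n)|\le\frac\mu2\|\nabla v^n\|_2^2+C\|p\|_2^2$.

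Because $z\in L^2(0,T;V_n)$, we have $t\|\sqrt{\rho_n}z\|_2^2\to0$ along a sequence of times decreasing to $0$. Integrating (3.4) from these times and using $\rho_0\le\rho_n$, we obtain

$$
\sup_{0<t\le T}\big(\|v^n\|_V^2+t\|\sqrt{\rho_0}\,v^n_t\|_2^2\big)+\int_0^T\big(\|\sqrt{\rho_0}\,v^n_t\|_2^2+t\|v^n_t\|_V^2\big)\,dt\le CK^2. \tag{3.5}
$$

In particular,

$$
\|\sqrt{\rho_0}\,(v^n(t)-u_0)\|_2\le CK\sqrt t. \tag{3.6}
$$

*The limit.* A subsequence of $v^n$ converges weakly in $H^1(\tau,T;V)$, for every $\tau>0$, to some $v$. By weak lower semicontinuity, $v$ satisfies (3.5) and (3.6). The linear equation (3.3) passes to the limit. By density, the limit equation holds for a.e. $t$ and all $\phi\in H^1$. This proves (3.1).

Since $\mathcal Lv=\rho_0v_t+\operatorname{div}(pI-F)$, Lemma 1 and (3.5) give $\|t^\alpha\nabla v\|_{L^2W}\le CK$. This completes (3.2).

*Uniqueness.* Let $w$ be the difference of two solutions. Then $\rho_0w_t=\mathcal Lw$ and $\rho_0w(t)=\int_0^t\rho_0w_t\,ds$. Dividing by $\sqrt{\rho_0}$ where it is positive gives $\sqrt{\rho_0}\,w(t)=\int_0^t\sqrt{\rho_0}\,w_t\,ds$. So $\sqrt{\rho_0}\,w$ lies in $H^1(0,T;L^2)$ and vanishes at $t=0$.

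Test the equation with $\chi_kw(t)$, where $\chi_k=\chi(\cdot/k)$ and $\chi\in C_c^\infty$ equals $1$ on the unit ball. Since $\|w\otimes\nabla\chi_k\|_2\le C\|w\|_{L^6(|y|>k)}\to0$, we obtain in the limit

$$
\frac12\frac d{dt}\|\sqrt{\rho_0}\,w\|_2^2+(S\nabla w,\nabla w)=0 .
$$

Thus $\nabla w=0$, and so $w=0$. ∎

## 4. The contraction

Whenever $N(v)\in Z$, let $\Gamma(v)$ be the solution of (3.1) with $p=p_0$ and $F=N(v)$. Let $E_R$ be the closed ball of radius $R$ about $0$ in $E$.

The coefficients of $N$ will lie in the Banach space

$$
\mathcal A=\Big\{H=\int_0^tH_t\,ds\ :\ \|H\|_{\mathcal A}:=\|t^\alpha H_t\|_{L^2W}<\infty\Big\}.
$$

The map $v\mapsto G$ in (2.3) is linear, and $\|G\|_{\mathcal A}\le\|v\|_E$. By the Cauchy–Schwarz inequality,

$$
\|H(t)\|_W\le\int_0^t\|H_t\|_W\,ds\le Ct^\delta\|H\|_{\mathcal A}. \tag{4.1}
$$

**Lemma 3.** *For $H,\tilde H\in\mathcal A$ and $v\in E$,*

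$$
\|H\tilde H\|_{\mathcal A}\le CT^\delta\|H\|_{\mathcal A}\|\tilde H\|_{\mathcal A},\qquad
\|H\|_Z\le CT^\delta\|H\|_{\mathcal A},\qquad
\|H\nabla v\|_Z\le CT^\delta\|H\|_{\mathcal A}\|v\|_E .
$$

*Proof.* The first bound follows from the product rule, (4.1) and the algebra property of $W$. For the third, use (4.1), the embedding $W\subset L^\infty$ and $\sqrt t=t^\delta t^\alpha$:

$$
\begin{aligned}
t^{-1/2}\|H\nabla v\|_2&\le Ct^{\delta-1/2}\|H\|_{\mathcal A}\|v\|_V,\\
\sqrt t\,\|(H\nabla v)_t\|_2&\le Ct^\delta\big(t^\alpha\|H_t\|_W\|v\|_V+\|H\|_{\mathcal A}\sqrt t\,\|v_t\|_V\big),\\
t^\alpha\|H\nabla v\|_W&\le Ct^\delta\|H\|_{\mathcal A}\,t^\alpha\|\nabla v\|_W .
\end{aligned}
$$

Now take norms in $L^2(0,T)$. The second bound follows in the same way from (4.1) and $\sqrt t\,\|H_t\|_2\le T^\delta t^\alpha\|H_t\|_W$. ∎

**Proposition 4.** *There is $\varepsilon\in(0,1]$, depending only on $\mu,\lambda,a,\gamma,q,M$, with the following property. If $R\ge1$ and $T^\delta R\le\varepsilon$, then $\Gamma$ is defined on $E_R$, and*

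$$
\|\Gamma(v)-\Gamma(\tilde v)\|_E\le\tfrac12\|v-\tilde v\|_E\qquad(v,\tilde v\in E_R). \tag{4.2}
$$

*Moreover, with $|\cdot|$ the operator norm, every $v\in E_R$ satisfies*

$$
|G|\le\tfrac12\ \text{ everywhere},\qquad J^{-1}-1\in\mathcal A. \tag{4.3}
$$

*Proof.* By (4.1), $|G|\le C\varepsilon\le\frac12$ if $\varepsilon$ is small.

Let $f(G)$ be $J^{-1}-1$, or an entry of $B(G)$ or $b(G)$. Near $0$ it is a convergent power series $\sum_{|\beta|\ge1}c_\beta G^\beta$ in the nine entries of $G$. Fix $r>0$ such that $\sum|\beta||c_\beta|r^{|\beta|-1}<\infty$ for each of these finitely many $f$. Telescoping and the first bound of Lemma 3 give

$$
\|G^\beta-\tilde G^\beta\|_{\mathcal A}\le|\beta|\,(CT^\delta R)^{|\beta|-1}\|v-\tilde v\|_E .
$$

Suppose $C\varepsilon\le r$. Taking $\tilde v=0$ shows that the series converges in $\mathcal A$. Summing over $\beta$ gives

$$
\|f(G)-f(\tilde G)\|_{\mathcal A}\le C\|v-\tilde v\|_E,\qquad \|f(G)\|_{\mathcal A}\le CR .
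$$

Now write

$$
N(v)-N(\tilde v)=\big(B(G)-B(\tilde G)\big)\nabla v+B(\tilde G)\nabla(v-\tilde v)+P_0\big(b(G)-b(\tilde G)\big).
$$

Multiplication by $P_0=a\rho_\infty^\gamma+p_0$ is bounded on $W$, and hence on $\mathcal A$. Lemma 3 therefore gives

$$
\|N(v)-N(\tilde v)\|_Z\le CT^\delta R\,\|v-\tilde v\|_E .
$$

Since $N(0)=0$, this also shows that $N(v)\in Z$.

Finally, $\Gamma(v)-\Gamma(\tilde v)$ solves (3.1) with $u_0=0$, $p=0$ and $F=N(v)-N(\tilde v)$. So (3.2) gives (4.2) when $\varepsilon$ is small. ∎

By (3.2), $\|\Gamma(0)\|_E\le C_0$ for a constant $C_0\ge1$ independent of $T\le1$. Choose

$$
R=2C_0,\qquad T=(\varepsilon/R)^{1/\delta}. \tag{4.4}
$$

By (4.2), $\Gamma$ is then a contraction of $E_R$ into itself, so it has a fixed point. This $T$ depends only on $\mu,\lambda,a,\gamma,q,M$.

## 5. The change of variables

Every $w\in E$ satisfies

$$
w\in C\big((0,T]\times\mathbb R^3\big),\qquad \int_0^T\|w(t)\|_{C^1_b}\,dt<\infty. \tag{5.1}
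$$

The second property holds because $\|w\|_{C_b^1}\le C\|\nabla w\|_W$ by (2.1), and $\nabla w\in L^1W$ by (4.1). For the first, let $\tau>0$. Since $\nabla w\in L^2(\tau,T;L^\infty)$, both $\nabla w:\nabla w$ and its time derivative $2\nabla w:\nabla w_t$ lie in $L^1(\tau,T;L^2)$. Hence $\nabla w(t)$ is bounded in $L^4$ on $[\tau,T]$. As $w\in C([\tau,T];L^6)$, applying (2.1) to $w(t)-w(s)$ gives $w\in C([\tau,T];C_b)$.

Now let $v$ be any field satisfying (5.1). Define $X,G,J$ by (2.3), and suppose that $|G|\le\frac12$. This has two consequences.

- Each $X(t,\cdot)$ is the identity plus a $C^1$ map with Lipschitz constant at most $\frac12$. It is therefore a $C^1$ diffeomorphism of $\mathbb R^3$, and both it and its inverse are $2$-Lipschitz. Composition with either map is bounded on $L^r$, $V$ and $W$, uniformly in $t$.
- The map $(t,y)\mapsto(t,X(t,y))$ is a homeomorphism of $[0,T]\times\mathbb R^3$ and a $C^1$ diffeomorphism of $\Omega=(0,T)\times\mathbb R^3$. It therefore preserves $H^1_{\rm loc}(\Omega)$.

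Write $f\circ X$ for $f(t,X(t,y))$, and define $u$ by $u\circ X=v$. For $f\in H^1_{\rm loc}(\Omega)$, the chain rule and Jacobi's formula give

$$
\nabla(f\circ X)=(\nabla f\circ X)(I+G),\qquad (f\circ X)_t=\dot f\circ X,\qquad J_t=J\,(\operatorname{div}u)\circ X. \tag{5.2}
$$

**Lemma 5.** *Let $v\in E_R$, where $R\ge1$ and $T^\delta R\le\varepsilon$. Define $u$ and $\rho$ by $u\circ X=v$ and $\rho\circ X=\rho_0/J$.*

*(a) The function $\rho$ is the unique solution of $\rho_t+\operatorname{div}(\rho u)=0$, $\rho(0)=\rho_0$ in the class (R1).*

*(b) We have $v=\Gamma(v)$ if and only if*

$$
\rho\dot u=\mathcal Lu-\nabla P,\qquad \sqrt\rho\,\dot u\in L^2L^2,\qquad \lim_{t\downarrow0}(\rho u)(t)=\rho_0u_0\ \text{ in }\mathcal D'. \tag{5.3}
$$

*Proof.* By composition, $u\in L^\infty V\cap H^1_{\rm loc}(\Omega)$, and $\dot u\circ X=v_t$.

(a) For any $\sigma\in H^1_{\rm loc}(\Omega)$, (5.2) gives

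$$
(J\,\sigma\circ X)_t=J\,\big(\sigma_t+\operatorname{div}(\sigma u)\big)\circ X. \tag{5.4}
$$

By (4.3), the function $\rho_0/J-\rho_\infty=(\rho_0-\rho_\infty)+\rho_0(J^{-1}-1)$ lies in $C([0,T];W)\cap H^1_{\rm loc}(\Omega)$. Hence $\rho-\rho_\infty\in L^\infty W\cap H^1_{\rm loc}(\Omega)$, and $\rho$ is continuous on $[0,T]\times\mathbb R^3$ with $\rho(0)=\rho_0$. By (5.4), $\rho$ solves the continuity equation. Therefore

$$
\|\rho_t\|_2\le\|u\|_6\|\nabla\rho\|_3+\|\rho\|_\infty\|\operatorname{div}u\|_2
$$

is bounded, and (R1) follows.

Conversely, let $\sigma$ be a solution in the class (R1). Then $\sigma\in H^1_{\rm loc}(\Omega)$. It is continuous on $[0,T]\times\mathbb R^3$, because $\sigma-\rho_\infty$ is continuous in $L^2$ and bounded in a Hölder space. So (5.4) gives $J\,\sigma\circ X=\rho_0$.

(b) For fixed $t$, the map $\phi\mapsto\psi=\phi\circ X$ is a bijection of $C^1_c(\mathbb R^3)$. Substitute $x=X(t,y)$, and use (5.2) and $P\circ X=P_0J^{-\gamma}$. For a.e. $t$ we obtain

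$$
\int\big[\rho\dot u\cdot\phi+(S\nabla u-PI):\nabla\phi\big]\,dx=\int\big[\rho_0v_t\cdot\psi+\big(S\nabla v-P_0I+N(v)\big):\nabla\psi\big]\,dy .
$$

Since $P_0-p_0$ is constant, the momentum equation is equivalent to (2.4). The same substitution gives

$$
\|\sqrt\rho\,\dot u\|_2=\|\sqrt{\rho_0}\,v_t\|_2 \tag{5.5}
$$

and

$$
\int\rho u\cdot\phi\,dx-\int\rho_0v\cdot\phi\,dy=\int\rho_0v\cdot(\phi\circ X-\phi)\,dy .
$$

The last integral tends to $0$ as $t\downarrow0$, since $v$ is bounded in $L^6$ and $X(t,\cdot)\to\mathrm{id}$ uniformly.

Thus the three conditions in (5.3) are equivalent to the three in (3.1) with $p=p_0$ and $F=N(v)$. By the uniqueness in Proposition 2, these say exactly that $v=\Gamma(v)$. ∎

## 6. Proof of the theorem

We first observe that, given (R1) and (R2), condition (R3) is equivalent to

$$
\sqrt\rho\,\dot u\in L^2L^2,\qquad \sqrt t\,\dot u\in L^2V. \tag{6.1}
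$$

Indeed, by (R2) the function $h(t)=\|\nabla u(t)\|_{H^1}$ satisfies $h\in L^2(0,T)$ and $\sqrt t\,h\in L^\infty(0,T)$. By (2.1),

$$
\|u\cdot\nabla u\|_2\le Ch\|u\|_V,\qquad \|\nabla(u\cdot\nabla u)\|_2\le\|\nabla u\|_4^2+\|u\|_\infty\|\nabla^2u\|_2\le Ch^2 .
$$

So $u\cdot\nabla u\in L^2L^2$ and $\sqrt t\,u\cdot\nabla u\in L^2V$, which proves the equivalence. Note also that (R1) implies $P-a\rho_\infty^\gamma\in L^\infty W$.

### Existence

Take $T$ as in (4.4), let $v$ be the fixed point of $\Gamma$, and define $(\rho,u)$ as in Lemma 5. Then (R1) and (5.3) hold, and $u\in L^\infty V$. From $\dot u\circ X=v_t$, (5.5) and (3.2), we get (6.1) and $\sqrt{t\rho}\,\dot u\in L^\infty L^2$.

Apply (2.2) with $r=2$, and then Lemma 1, to $\mathcal Lu=\rho\dot u+\nabla P$. This gives

$$
\nabla^2u\in L^2L^2,\qquad \sqrt t\,\nabla^2u\in L^\infty L^2,\qquad t^\alpha\nabla^2u\in L^2L^q .
$$

Since $\alpha<\frac12$, (R2) holds, and hence so does (R3).

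Finally, $u\in L^2L^\infty$ by (2.1), so $(\rho u)_t=\rho_tu+\rho u_t\in L^2L^2$. By (5.3),

$$
(\rho u)(t)=\rho_0u_0+\int_0^t(\rho u)_t\,ds .
$$

As $\rho_0u_0\in L^2$, this gives (R4) and the initial condition.

### Uniqueness

Let $(\rho,u)$ be any solution satisfying (R1)–(R4). We show that on a short time interval its Lagrangian velocity lies in $E$.

By (6.1) and Lemma 1, $u\in E$, so $u$ satisfies (5.1). By the Cauchy–Lipschitz theorem, $u$ has a flow $X$. It is $C^1$ in $y$, and $G=\nabla X-I$ solves

$$
G_t=(\nabla u\circ X)(I+G),\qquad G(0)=0. \tag{6.2}
$$

Thus $|G|\le\exp\big(\int_0^t\|\nabla u\|_\infty\,ds\big)-1$. Shorten the time interval so that $|G|\le\frac12$. The field $v=u\circ X$ satisfies (5.1) and (2.3), so the composition bounds of Section 5 and the formulas (5.2) apply.

In particular, $\nabla u\circ X\in L^1W$. Since $W$ is a Banach algebra, the linear equation (6.2) has a continuous $W$-valued solution. This solution equals $G$, by ODE uniqueness at each point $y$. Consequently

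$$
v\in L^\infty V,\qquad \sqrt t\,v_t=\sqrt t\,\dot u\circ X\in L^2V,\qquad t^\alpha\nabla v=t^\alpha(\nabla u\circ X)(I+G)\in L^2W .
$$

That is, $v\in E$.

Now take two solutions with the same data, and let $R\ge1$ bound the $E$-norms of their Lagrangian velocities $v_1,v_2$. Restricting to $(0,\tau)$ does not increase these norms, so choose $\tau>0$ small enough that $\tau^\delta R\le\varepsilon$.

On $(0,\tau)$, Lemma 5(a) shows that the densities are given by $\rho_i\circ X_i=\rho_0/J_i$. Lemma 5(b) then shows that $v_i=\Gamma(v_i)$. By (4.2), $v_1=v_2$. Hence $X_1=X_2$, and the two solutions coincide on $(0,\tau)$.

Let $(0,t_0)$ be the maximal interval on which they coincide, and suppose $t_0<T$. Both solutions satisfy $u\in C((0,T];V)$, (R1) and (R4). They therefore have a common value at $t_0$, which satisfies the hypotheses of the theorem for some $M$. With the time origin moved to $t_0$, both still satisfy (R1)–(R4). The argument just given shows that they coincide beyond $t_0$, a contradiction. ∎

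**Remark (dependence on the initial velocity).** Suppose $(\rho_0,u_0)$ and $(\rho_0,\tilde u_0)$ satisfy the hypotheses with the same $M$. Let $v$ and $\tilde v$ be the fixed points of the corresponding maps $\Gamma$ and $\tilde\Gamma$. By (4.2) and (3.2),

$$
\|v-\tilde v\|_E\le\|\Gamma(v)-\Gamma(\tilde v)\|_E+\|\Gamma(\tilde v)-\tilde\Gamma(\tilde v)\|_E\le\tfrac12\|v-\tilde v\|_E+C\|u_0-\tilde u_0\|_V .
$$

Hence $\|v-\tilde v\|_E\le2C\|\nabla(u_0-\tilde u_0)\|_2$.
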